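\documentclass[11pt]{article}
\usepackage{mathptmx,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem*{virtthm}{Theorem \ref{virtual}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\Tconj}{Tconj}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}

\title{\textbf{A Short Proof of Effective Twisted Conjugacy\\ Separability for Nilpotent Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

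\begin{abstract}
Der\'e and Pengitore proved that twisted conjugacy classes of a finitely generated nilpotent group can be separated in finite quotients of polynomial size. We give a short proof of their theorem. A twisted conjugacy class is separated from any point outside it by a rational polynomial of bounded degree that takes integer values on the class. This reduces the theorem to separating a vector from a lattice, which is done by one determinant. The argument also applies to double cosets and to virtually nilpotent groups.
\end{abstract}

\section{Introduction}

Let $\varphi$ be an automorphism of a finitely generated group $G$. The \emph{$\varphi$-twisted conjugacy class} of $x\in G$ is the set $[x]_\varphi=\{z\,x\,\varphi(z)^{-1} \mid z\in G\}$. A finite quotient $\pi:G\to Q$ \emph{separates} this class from an element $y$ if $\pi(y)\notin\pi([x]_\varphi)$. For nilpotent groups, such a quotient exists whenever $y\notin[x]_\varphi$. This is due to Blackburn \cite{Blackburn} for $\varphi=\id$, and Fel'shtyn and Troitsky \cite{FT} treat all automorphisms.

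The effective problem asks how large $Q$ has to be. The function $\Conj^\varphi_{G,x,S}(n)$ records the order needed when $y$ has length at most $n$ in a generating subset $S$. Letting $x$ vary gives $\Conj^\varphi_{G,S}(n)$, and letting $\varphi$ vary as well gives $\Tconj_{G,S}(n)$; the definitions are recalled in Section \ref{sec:background}. Questions of this type go back to Bou-Rabee \cite{BouRabee} for residual finiteness and to Lawton, Louder and McReynolds \cite{LLM} for conjugacy.

For nilpotent groups, Pengitore \cite{Pengitore} gave a polynomial upper bound when $\varphi=\id$, and Der\'e and Pengitore \cite{DP} obtained one for all automorphisms. Recently, Der\'e and Vandeputte \cite{DV} found much better exponents for ordinary conjugacy, using Lie rings and the Baker--Campbell--Hausdorff formula. For the twisted statement we know of no proof other than that of \cite{DP}. It proceeds along the lower central series and estimates, at each step, generators of a twisted centralizer, a determinant and the length of a twisted conjugator. It also needs Blackburn's lemma on extracting roots and effective separability of central subgroups.

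The purpose of this article is to prove the main theorem of \cite{DP} without these tools. For non-decreasing functions, $f\preceq g$ means that $f(n)\le C\,g(Cn)$ for some $C\in\N$ and all $n\geq 1$.

\begin{mainthm}
Let $N$ be a torsion free, finitely generated nilpotent group with a finite generating subset $S$. There exist $C,k\in\N$, depending only on $N$ and $S$, such that
$$\Conj^\varphi_{N,x,S}(n)\le C\,(\|\varphi\|_S+\|x\|_S+n)^k$$
for all $\varphi\in\Aut(N)$, $x\in N$ and $n\ge1$. In particular, $\Conj^\varphi_{N,S}(n)\preceq\|\varphi\|_S^k\,n^k$ and $\Tconj_{N,S}(n)\preceq n^k$.
\end{mainthm}

Since $a+b+c\le3abc$ for $a,b,c\ge1$, this gives the bound $\|\varphi\|_S^{k_1}\|x\|_S^{k_2}n^{k_3}$ of \cite[Thm 6.3]{DP} with $k_1=k_2=k_3=k$. (In that bound, $\|x\|_S$ has to be read as $1$ when $x=1$.)

The proof views $[x]_\varphi$ as an orbit of a group of unitriangular maps of $\Z^d$. We first show that some polynomial, of degree bounded in terms of $d$, is integral on the orbit and not at $y$ (Proposition \ref{polynomial}). This is an induction in which only degrees are counted, so no subgroup or conjugator has to be bounded. Polynomials of bounded degree are linear functions of a fixed list of monomials. Thus $y$ and the orbit become a vector and a lattice not containing it, and they remain distinct modulo a determinant (Proposition \ref{modulus}). The only result on nilpotent groups that we quote for Theorem \ref{main} is their classical embedding into unitriangular matrices. Our exponent $k$ is very large, and for $\varphi=\id$ it does not compete with that of \cite{DV}.

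The same argument bounds the separability of double cosets (Corollary \ref{double}) and recovers \cite[Thm 7.8]{DP}.

\begin{virtthm}
The conclusion of Theorem \ref{main} holds for every finitely generated virtually nilpotent group.
\end{virtthm}

The individual devices have precedents. Descending through a chain of stabilizers is the method of \cite{Blackburn} and \cite{DP}. Moving points to a hyperplane along a unipotent flow is the Dixmier map of invariant theory \cite[Ch.~1]{Freudenburg}, and Proposition \ref{polynomial} is an integral analogue of the Kostant--Rosenlicht theorem that unipotent orbits are closed \cite{Rosenlicht}. Treating polynomial relations of bounded degree by an increasing chain of spans of monomial vectors is known in program analysis \cite{Karr,MS}. Determinants are used to separate subgroups of abelian groups in \cite{DP,DV}. Congruence quotients of a unitriangular embedding are used in \cite{BouRabee}, and \cite{LLM} separates conjugacy classes by reducing a trace. What we add is the observation that a bound on the degree alone makes the whole problem linear.

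\section{Background}\label{sec:background}

\subsection{Norms and separability}

Let $S$ be a finite generating subset of a group $G$. We may assume that $S=S^{-1}$, as this affects none of the following definitions, which are those of \cite{DP}. Word length is denoted $\|x\|_S$, and $\|\varphi\|_S=\max\{\|\varphi(s)\|_S\mid s\in S\}$ for $\varphi\in\Aut(G)$. For $X\subseteq G$ and $y\in G\setminus X$, let $\D_G(X,y)$ be the least order of a finite quotient $\pi:G\to Q$ with $\pi(y)\notin\pi(X)$, or $\infty$ if there is none. With the convention $\max\emptyset=0$, put
\begin{align*}
\Conj^\varphi_{G,x,S}(n)&=\max\{\D_G([x]_\varphi,y)\mid y\notin[x]_\varphi,\ \|y\|_S\le n\},\\
\Conj^\varphi_{G,S}(n)&=\max\{\Conj^\varphi_{G,x,S}(n)\mid \|x\|_S\le n\},\\
\Tconj_{G,S}(n)&=\max\{\Conj^\varphi_{G,S}(n)\mid \varphi\in\Aut(G),\ \|\varphi\|_S\le n\}.
\end{align*}

\subsection{Nilpotent groups}

A torsion free, finitely generated nilpotent group is called an \emph{$\mathcal F$-group}. Let $\UT_e(\Z)$ be the group of upper triangular $e\times e$ integer matrices with ones on the diagonal. We use the following theorem of Jennings and Hall; see \cite[Thm 7.5]{Hall} or \cite[Ch.~5]{Segal}.

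\begin{thm}\label{embedding}
Every $\mathcal F$-group is isomorphic to a subgroup of $\UT_e(\Z)$ for some $e$.
\end{thm}

For a vector or matrix $u$, we write $|u|$ for the largest absolute value of an entry.

\begin{lemma}\label{entries}
If $N\le\UT_e(\Z)$ has a finite generating subset $S$, then there is $C_0\ge1$ such that $|g|\le C_0(1+\|g\|_S)^e$ for all $g\in N$.
\end{lemma}

\begin{proof}
Write $g=(I+X_1)\cdots(I+X_\ell)$ with $I+X_i\in S$ and $\ell=\|g\|_S$, and expand. Products of $e$ or more of the $X_i$ vanish. At most $(1+\ell)^e$ terms remain, and they belong to a finite set of matrices that depends only on $S$.
\end{proof}

\begin{defn}
A map $t:\Z^d\to\Z^d$ is \emph{unitriangular} if $t(u)=Au+b$, where $b\in\Z^d$ and $A$ is a lower triangular integer matrix with ones on the diagonal. We put $|t|=\max\{|A|,|b|\}$ and denote the group of these maps by $U_d$.
\end{defn}

Such a map acts on the vector $(1,u)$ by a matrix $I+X$ with $X^{d+1}=0$. Therefore $(I+X)^q=\sum_{j=0}^d\binom qjX^j$ for all $q\in\Z$, and so
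\begin{equation}\label{powers}
t^q(u)\ \text{ is a rational polynomial map in } (q,u) \text{ of total degree at most } d+1.
\end{equation}

\section{Separating Orbits by Polynomials}

This section contains the qualitative part of the proof. The degree bound below does not depend on the group, the orbit or the point.

\begin{prop}\label{polynomial}
Let $O\subseteq\Z^d$ be an orbit of a subgroup $H\le U_d$, and let $w\in\Z^d\setminus O$. There exists $f\in\Q[u_1,\dots,u_d]$ of degree at most $(d+1)!$ such that $f(O)\subseteq\Z$ and $f(w)\notin\Z$.
\end{prop}

\begin{proof}
We use induction on $d$. Each $h\in H$ adds a constant $\chi(h)$ to the first coordinate, and $\chi:H\to\Z$ is a group morphism. Choose $t\in H$ such that $a=\chi(t)$ generates $\chi(H)$, and choose $v\in O$. The first coordinates of the points of $O$ form the set $v_1+a\Z$.

Suppose that $w_1\notin v_1+a\Z$, which is always so when $d=1$. Then we take $f=(u_1-v_1)/a$ if $a\ne0$, and $f=(u_1-v_1)/(2(w_1-v_1))$ if $a=0$.

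Otherwise, $O$ meets the hyperplane $E=\{u\in\Z^d\mid u_1=w_1\}$. The group $\ker\chi$ acts on $E\cong\Z^{d-1}$ by unitriangular maps. An element of $H$ that carries one point of $E$ to another lies in $\ker\chi$, so $O\cap E$ is a single orbit of $\ker\chi$. By induction, there is a rational polynomial $g$ in $u_2,\dots,u_d$ of degree at most $d!$ with $g(O\cap E)\subseteq\Z$ and $g(w)\notin\Z$.

If $a=0$, then $O\subseteq E$ and we take $f=g$. If $a\ne0$, substitute $q=(w_1-u_1)/a$ in \eqref{powers} to obtain a polynomial map
$$P(u)=t^{(w_1-u_1)/a}(u)$$
of degree at most $d+1$. For $u\in O$ the exponent is an integer, and $P(u)\in O\cap E$. For $u=w$ the exponent is zero, and $P(w)=w$. Hence $f=g\circ P$ has the required properties.
\end{proof}

\section{Bounding the Modulus}

We now pass from polynomials to congruences by linear algebra.

\begin{prop}\label{modulus}
For every $d$ there exist $C_1,k_1\in\N$ with the following property. Let $H\le U_d$ be generated by a subset $T=T^{-1}$, and let $v,w\in\Z^d$ with $w\notin Hv$. Suppose that $B\ge1$ is an upper bound for $|v|$, $|w|$ and $|t|$ for all $t\in T$. Then there is a positive integer $m\le C_1B^{k_1}$ such that no point of $Hv$ is congruent to $w$ modulo $m$.
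\end{prop}

\begin{proof}
Let $\delta=(d+1)!$, and let $\nu:\Z^d\to\Z^r$ send $u$ to the list of all $r=\binom{d+\delta}{d}$ monomials in $u$ of degree at most $\delta$. Let $L\le\Z^r$ be the subgroup generated by $\nu(Hv)$. The polynomial of Proposition \ref{polynomial} can be written as $\lambda\circ\nu$ with $\lambda:\Q^r\to\Q$ linear. Since $\lambda$ is integral on $L$ and not at $\nu(w)$, we have
$$\nu(w)\notin L.$$

Next we find a small basis for the rational span $\Q L$. An affine substitution does not raise degrees, so each $t\in T$ has a linear map $\tilde t$ of $\Q^r$ with $\nu\circ t=\tilde t\circ\nu$. Let $V_j$ be the rational span of the vectors $\nu(h(v))$, where $h$ is a product of at most $j$ elements of $T$. As $0\ne V_0\subseteq V_1\subseteq\dots\subseteq\Q^r$, we have $V_j=V_{j+1}$ for some $j<r$. This $V_j$ is invariant under every $\tilde t$, so it contains $\nu(Hv)$ and equals $\Q L$. Thus $\Q L$ has a basis $b_1,\dots,b_\ell\in L$ consisting of vectors $\nu(h(v))$ with $h$ a product of fewer than $r$ elements of $T$. From $|t(u)|\le(d+1)B\max\{1,|u|\}$ we get
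$$|b_1|,\ \dots,\ |b_\ell|,\ |\nu(w)|\ \le\ M:=((d+1)B)^{r\delta}.$$

Extend $b_1,\dots,b_\ell$ to a basis $b_1,\dots,b_r$ of $\Q^r$, first adjoining $2\nu(w)$ if $\nu(w)\notin\Q L$, and then adjoining standard basis vectors. Put
$$\Lambda=L+\Z b_{\ell+1}+\dots+\Z b_r\qquad\text{and}\qquad m=|\det(b_1,\dots,b_r)|\le r!\,(2M)^r.$$
We claim that $\nu(w)\notin\Lambda$. If $\nu(w)\in\Q L$, this holds because $\Lambda\cap\Q L=L$. If not, it holds because the $b_{\ell+1}$-coordinate is integral on $\Lambda$ and equals $1/2$ at $\nu(w)$.

By Cramer's rule, $m\Z^r\subseteq\Z b_1+\dots+\Z b_r\subseteq\Lambda$. If some $u\in Hv$ were congruent to $w$ modulo $m$, then $\nu(w)\in\nu(u)+m\Z^r\subseteq\Lambda$, contrary to the claim. The proposition follows with $k_1=r^2\delta$.
\end{proof}

\section{Effective Twisted Conjugacy Separability}

It remains to recognize twisted conjugacy classes as orbits. We identify the $e\times e$ integer matrices with $\Z^d$, where $d=e^2$, by listing the entries $u_{ij}$ in order of non-decreasing $j-i$.

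\begin{lemma}\label{action}
For $a,b\in\UT_e(\Z)$, the map $t(u)=aub$ lies in $U_d$ and satisfies $|t|\le|a|\,|b|$.
\end{lemma}

\begin{proof}
We have $(aub)_{ij}=\sum_{p\ge i,\ q\le j}a_{ip}b_{qj}\,u_{pq}$. The coefficient of $u_{ij}$ is $1$, and every other $u_{pq}$ in the sum has $q-p<j-i$.
\end{proof}

\begin{thm}\label{main}
Let $N$ be an $\mathcal F$-group with a finite generating subset $S$. There exist $C,k\in\N$, depending only on $N$ and $S$, such that
$$\Conj^\varphi_{N,x,S}(n)\le C\,(\|\varphi\|_S+\|x\|_S+n)^k$$
for all $\varphi\in\Aut(N)$, $x\in N$ and $n\ge1$. In particular, $\Conj^\varphi_{N,S}(n)\preceq\|\varphi\|_S^k\,n^k$ and $\Tconj_{N,S}(n)\preceq n^k$.
\end{thm}

\begin{proof}
Fix an embedding $N\le\UT_e(\Z)$ by Theorem \ref{embedding}. Let $y\in N\setminus[x]_\varphi$ with $\|y\|_S\le n$, and put $R=\|\varphi\|_S+\|x\|_S+n$. By Lemma \ref{action}, the formula
$$\tau_z(u)=z\,u\,\varphi(z)^{-1}$$
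defines a group morphism $z\mapsto\tau_z$ from $N$ to $U_d$. Its image is generated by $T=\{\tau_s\mid s\in S\}$, and the orbit of $x$ is $[x]_\varphi$.

The elements $x$, $y$, $s$ and $\varphi(s)^{-1}$, for $s\in S$, have word length at most $R$. By Lemmas \ref{entries} and \ref{action}, we may therefore apply Proposition \ref{modulus} with $B=C_0^2(2R)^{2e}$. It gives $m\le C_1B^{k_1}$ such that no matrix in $[x]_\varphi$ is congruent to $y$ modulo $m$. Reduction modulo $m$ thus maps $N$ onto a group of order at most $m^d$ that separates $[x]_\varphi$ from $y$. Hence
$$\D_N([x]_\varphi,y)\le(C_1B^{k_1})^d\le C R^{k}\qquad\text{with } k=2edk_1,$$
where $C$ depends only on $N$ and $S$. The last two statements follow by taking $\|x\|_S\le n$, and then also $\|\varphi\|_S\le n$.
\end{proof}

The definition of $\D_N$ does not require $\varphi$ to descend to the quotient $Q$. If this is wanted, one can replace the kernel by the characteristic subgroup generated by all $|Q|$-th powers. That subgroup lies in the kernel and has index at most $|Q|^{h(N)}$, where $h(N)$ is the Hirsch length, so the bound stays polynomial.

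Other choices of $T$ give other separability results. The case $K=1$, $x=1$ of the following is the polynomial upper bound for subgroup separability in \cite{DP2}.

\begin{cor}\label{double}
Let $N$ be an $\mathcal F$-group with a finite generating subset $S$. There exist $C,k\in\N$ such that $\D_N(HxK,y)\le Cn^k$ whenever $n\geq 1$, the subgroups $H,K\le N$ are generated by elements of length at most $n$, and $x,y\in N$ have length at most $n$ with $y\notin HxK$.
\end{cor}

\begin{proof}
Repeat the proof of Theorem \ref{main} with $R=n$, letting $T$ consist of the maps $u\mapsto a^{\pm1}u$ and $u\mapsto ub^{\pm1}$ for the given generators $a$ of $H$ and $b$ of $K$. The orbit of $x$ is then $HxK$.
\end{proof}

\section{Virtually Nilpotent Groups}

In a finite extension, a twisted conjugacy class is a finite union of orbits, as in \cite[\S7]{DP}. We separate these one at a time.

\begin{thm}\label{virtual}
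The conclusion of Theorem \ref{main} holds for every finitely generated virtually nilpotent group.
\end{thm}

\begin{proof}
Let $G$ be such a group, with a finite generating subset $S$. Choose a characteristic $\mathcal F$-subgroup $N$ of finite index, a finite generating subset $S'=(S')^{-1}$ of $N$, and right coset representatives $g_1,\dots,g_q$. Inducing the representation of Theorem \ref{embedding} from $N$ to $G$ gives an embedding $G\le\GL_e(\Z)$. In it, $N$ is block diagonal with unitriangular blocks, so $N\le\UT_e(\Z)$. Since finite index subgroups are undistorted, every $g\in G$ equals $zg_i$ for some $i$ and some $z\in N$ with $\|z\|_{S'}$ bounded linearly in $\|g\|_S$. By Lemma \ref{entries}, $|g|$ is bounded by a polynomial in $\|g\|_S$.

Let $\varphi\in\Aut(G)$ and $x\in G$, and take $y$, $R$ and $\tau_z$ as in the proof of Theorem \ref{main}. As $\varphi(N)=N$, we have $\tau_z\in U_d$ for $z\in N$. The class $[x]_\varphi$ is the union of the $N$-orbits of the elements $x_i=g_i\,x\,\varphi(g_i)^{-1}$. The elements $x_i$, $y$, $s$ and $\varphi(s)^{-1}$, for $s\in S'$, have length bounded linearly in $R$. So Proposition \ref{modulus} separates the orbit of $x_i$ from $y$ modulo some $m_i$ bounded by a fixed polynomial in $R$. Reduction modulo $m=m_1\cdots m_q$ then separates $[x]_\varphi$ from $y$ in a quotient of order at most $m^d$.
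\end{proof}

\section{An Example}

The Heisenberg group already shows that polynomials of degree one do not suffice in Proposition \ref{polynomial}. Write it as $\Z^3$ with the product
$$(u_1,u_2,u_3)(v_1,v_2,v_3)=(u_1+v_1,\ u_2+v_2,\ u_3+v_3+u_1v_2).$$
Let $\alpha=(1,0,0)$ and $\beta=(0,1,0)$, and define $\varphi$ by $\varphi(\alpha)=\alpha$ and $\varphi(\beta)=\alpha^{-1}\beta$. Since $\varphi$ fixes $\alpha$ and the center,
$$[1]_\varphi=\{\beta^q\varphi(\beta)^{-q}\mid q\in\Z\}=\left\{\left(q,\,0,\,-\tbinom q2\right)\ \middle|\ q\in\Z\right\}.$$
This class contains $(0,0,0)$, $(1,0,0)$ and $(2,0,-1)$. A polynomial of degree one that is integral at these points is integral at $w=(0,0,j)$ for every integer $j$, although $w\notin[1]_\varphi$ for $j\ne0$. In the proof of Proposition \ref{polynomial} we may take $t=\tau_\beta$, which gives $P(u)=\left(0,\,u_2,\,u_3+\binom{u_1}{2}\right)$. The resulting polynomial $f=\frac1{2j}\left(u_3+\binom{u_1}2\right)$ vanishes on the class and equals $1/2$ at $w$.

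\section{Future Questions}

The exponent in Theorem \ref{main} comes from the degree $(d+1)!$ and from the number of monomials of that degree. For ordinary conjugacy, the exponent of \cite{DV} is linear in the nilpotency class and quadratic in the Hirsch length. This suggests the following.

\begin{ques}
Can the exponent $k$ in Theorem \ref{main} be bounded by a polynomial in the Hirsch length of $N$?
\end{ques}

\end{document}
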